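# MOMENT INEQUALITIES BY RESAMPLING IN RANDOM ORDER

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the moment inequality of Boucheron, Bousquet, Lugosi and Massart [*Ann. Probab.* **33** (2005) 514–560] for functions of independent random variables. The variables are replaced by independent copies one at a time, in random order, and the resulting telescoping sum is bounded by the Cauchy–Schwarz and Hölder inequalities. The proof covers all real exponents $q\ge 2$ at once, keeps the one-sided variance proxy and gives a smaller constant for $q>2$. A refinement yields the two variants of the inequality given by these authors, again with smaller constants.

## 1. Introduction

The Efron–Stein inequality [7, 14] bounds the variance of a function $Z$ of independent random variables by the expected sum of the squared changes caused by resampling one variable. Its extension to higher moments is due to Boucheron, Bousquet, Lugosi and Massart [3]; see also [4], Chapter 15. They showed that the $L_q$ norm of $(Z-\mathbb E[Z])_+$ is at most a constant times $\sqrt q\,\|\sqrt{V^+}\|_q$, where $V^+$ records only the resamplings that decrease $Z$. This one-sidedness is what makes the result applicable to suprema of empirical processes and of Rademacher chaos.

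The proof in [3] establishes a duality formula for $\phi$-entropies, deduces the tensorization inequality of Latała and Oleszkiewicz [11], turns it into modified $\phi$-Sobolev inequalities and ends with an induction on $q$. Such Beckner-type inequalities also underlie the extensions to Markov semigroups in [1] and [8].

A second approach, developed for random matrices, is the closest to ours. Paulin, Mackey and Tropp [13] use Chatterjee's exchangeable pairs and kernel couplings [5]. Their Theorem 4.2 has the same constant as Theorem 1 below, but is stated for even integers $q$ and for the symmetric proxy $(V^++V^-)/2$. They remark that in the scalar case their method can also reproduce the bounds with positive parts. Huang and Tropp [10] recover the symmetric inequality from the Bakry–Émery criterion for the resampling semigroup.

The aim of this note is to show that the full one-sided inequality follows from the usual telescoping proof of the Efron–Stein inequality, provided that the variables are resampled in random order. We need no entropy and no induction on $q$. We also need no kernel coupling, convergence to equilibrium or curvature computation: the argument uses one independent copy of the sample and a sum of $n$ increments.

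Two of the three steps of the proof are borrowed. The first is a form of Chatterjee's covariance identity ([6], Lemma 2.3), which was introduced for normal approximation. For the use of covariance representations in concentration, see [2, 9]. The second is the symmetrization of the method of exchangeable pairs [5]; a version with positive parts is recalled in [12]. The third step closes the argument with the one-line identity (3.4), which takes the place of the coupling estimates of [13] and the gradient bounds of [10].

Section 2 contains the statements. Section 3 is the complete proof of the main theorem. Section 4, which is not needed for that theorem, treats the variants.

## 2. Main results

### 2.1. Notation

Let $X=(X_1,\dots,X_n)$ have independent coordinates with values in a measurable space, and let $X'$ be an independent copy of $X$. For $S\subset\{1,\dots,n\}$, let $X^S$ be the vector with coordinates $X_i'$ for $i\in S$ and $X_i$ for $i\notin S$. It has the law of $X$.

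Let $F$ be a measurable real function such that $Z=F(X)$ is integrable. Put $Z_i'=F(X^{\{i\}})$ and

$$V^{+}=\sum_{i=1}^n\mathbb E\big[(Z-Z_i')_+^2\mid X\big],\qquad V^{-}=\sum_{i=1}^n\mathbb E\big[(Z-Z_i')_-^2\mid X\big],$$

where $x_\pm=\max(\pm x,0)$. It will be useful to view $V^+$ as a function of the sample. Thus $V^+=v(X)$, where $v=v_1+\dots+v_n$ and

$$v_i(x)=\mathbb E\big[(F(x)-F(x_1,\dots,x_{i-1},X_i',x_{i+1},\dots,x_n))_+^2\big].$$

We write $\|Y\|_q=(\mathbb E|Y|^q)^{1/q}$. When $q=2$, we use the conventions $0^0=1$ and $q/(q-2)=\infty$. The constants of [3] are

$$\kappa_q=\frac12\Big(1-\Big(1-\frac1q\Big)^{q/2}\Big)^{-1},\qquad \kappa=\frac{\sqrt e}{2(\sqrt e-1)}.$$

For $q\ge2$, Bernoulli's inequality and $1-x\le e^{-x}$ give $1/2\le(1-1/q)^{q/2}\le e^{-1/2}$. Hence $1\le\kappa_q\le\kappa$.

### 2.2. The basic theorem

**THEOREM 1.** *For every real $q\ge2$,*

$$\|(Z-\mathbb E[Z])_+\|_q\le\sqrt{2(q-1)\|V^+\|_{q/2}}$$

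*and*

$$\|(Z-\mathbb E[Z])_-\|_q\le\sqrt{2(q-1)\|V^-\|_{q/2}}.$$

The main result of [3], Theorem 2 there, is the same statement with $(1-1/q)2\kappa_q q=2\kappa_q(q-1)$ in place of $2(q-1)$. Since $\kappa_q\ge1$, it is contained in Theorem 1.

### 2.3. Variants

With more care, the same argument gives a better constant. It also controls the lower deviations in terms of $V^+$.

**THEOREM 2.** *For every real $q\ge2$,*

$$\|(Z-\mathbb E[Z])_+\|_q\le\sqrt{\tfrac54(q-1)\|V^+\|_{q/2}}.$$

**THEOREM 3.** *Let $M\ge0$ be a measurable function of $X$ such that $(Z-Z_i')_+\le M$ almost surely for all $i$. Then, for every real $q\ge2$ and with $C=2.03$,*

$$\|(Z-\mathbb E[Z])_-\|_q\le\sqrt{Cq\big(\|V^+\|_{q/2}\vee q\|M\|_q^2\big)}.$$

**COROLLARY 1.** *For each $i$, let $Z_i\le Z$ be a measurable function of $(X_j)_{j\ne i}$, and let $V=\sum_i(Z-Z_i)^2$. Then, for every real $q\ge2$,*

$$\|(Z-\mathbb E[Z])_+\|_q\le\sqrt{\tfrac54(q-1)\|V\|_{q/2}}\le\sqrt{\kappa_q q\|V\|_{q/2}}.$$

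*If also $Z-Z_i\le M$ for all $i$, the bound of Theorem 3 holds with $V$ in place of $V^+$.*

These statements give Theorems 3 and 4 of [3]. In the latter, $2.03$ replaces both $4.16$ and $2.42$. The requirement in Theorem 3 above that $M$ be a function of $X$ is implicit in [3].

## 3. Proof of the main theorem

PROOF OF THEOREM 1. Changing $F$ into $-F$ exchanges $V^+$ and $V^-$, so it is enough to prove the first inequality. Truncating $F$ at the levels $\pm N$ does not increase any $(Z-Z_i')_+$. By Fatou's lemma we may therefore assume that $F$ is bounded. We may also assume that $\mathbb E[Z]=0$. Set

$$g(z)=z_+^{q-1},\qquad H=(q-1)Z_+^{q-2},\qquad A_i=g(Z)-g(Z_i').$$

Since $g$ is nondecreasing and convex,

$$(A_i)_+\le H\,(Z-Z_i')_+. \tag{3.1}$$

*Step 1: Telescoping.* Let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$, and independent of $(X,X')$. We replace $X_i$ by $X_i'$ at time $U_i$. For $t\in(0,1)$, put

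$$S=S(t)=\{j:U_j\le t\},\qquad B_i=B_i(t)=F(X^{S\setminus\{i\}})-F(X^{S\cup\{i\}}).$$

Almost surely the $n$ increments add up to $\sum_iB_i(U_i)=F(X)-F(X')$. For fixed $t$, the variable $B_i(t)$ does not involve $U_i$. Since $F(X')$ is centered and independent of $Z$, we obtain

$$\mathbb E[g(Z)Z]=\mathbb E\big[g(Z)(F(X)-F(X'))\big]=\int_0^1\sum_{i=1}^n\mathbb E[g(Z)B_i(t)]\,dt.$$

*Step 2: Symmetry.* Exchanging $X_i$ and $X_i'$ preserves the joint law, exchanges $Z$ and $Z_i'$, and changes the signs of $A_i$ and $B_i$. Using $xy\le x_+y_++x_-y_-$, we get

$$\mathbb E[g(Z)B_i]=\tfrac12\mathbb E[A_iB_i]\le\mathbb E[(A_i)_+(B_i)_+].$$

Therefore

$$\mathbb E[g(Z)Z]\le\int_0^1\sum_{i=1}^n\mathbb E[(A_i)_+(B_i)_+]\,dt. \tag{3.2}$$

*Step 3: Cauchy–Schwarz and Hölder.* By (3.1) and the Cauchy–Schwarz inequality,

$$\sum_{i=1}^n\mathbb E[(A_i)_+(B_i)_+]\le\sqrt{\mathbb E[HV^+]\,a(t)},\qquad\text{where } a(t)=\sum_{i=1}^n\mathbb E[H(B_i)_+^2]. \tag{3.3}$$

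The event $\{i\notin S\}$ has probability $1-t$ and is independent of $(H,B_i)$. On this event, $B_i=F(X^S)-F(X^{S\cup\{i\}})$, and $X_i'$ occurs in neither $H$ nor $X^S$. Integrating out $X_i'$ gives

$$(1-t)\,\mathbb E[H(B_i)_+^2]=\mathbb E\big[H(B_i)_+^2\mathbb 1_{i\notin S}\big]=\mathbb E\big[Hv_i(X^S)\mathbb 1_{i\notin S}\big]. \tag{3.4}$$

Drop the indicator and sum over $i$ to get $(1-t)a(t)\le\mathbb E[Hv(X^S)]$. As $v(X^S)$ has the law of $V^+$, Hölder's inequality bounds both $\mathbb E[HV^+]$ and $\mathbb E[Hv(X^S)]$ by

$$\Lambda=\|H\|_{q/(q-2)}\|V^+\|_{q/2}. \tag{3.5}$$

Now (3.2) and (3.3) yield

$$\|Z_+\|_q^q=\mathbb E[g(Z)Z]\le\Lambda\int_0^1\frac{dt}{\sqrt{1-t}}=2(q-1)\|Z_+\|_q^{q-2}\|V^+\|_{q/2}.$$

If $\|Z_+\|_q=0$ there is nothing to prove. Otherwise, divide by $\|Z_+\|_q^{q-2}$. □

REMARK. If the variables were resampled in the order $1,\dots,n$, Step 3 would produce $\sum_i\mathbb E[Hv_i(X^{\{1,\dots,i-1\}})]$. Each $v_i$ would be evaluated at a different point, and the terms would not add up to $v$. With random times, all of them are evaluated at the same point $X^S$. Up to the time change $t=1-e^{-s}$, the pair $(X,X^{S(t)})$ is the one described by the semigroup of [10].

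## 4. Proof of the variants

As before, we may assume that $F$ is bounded and that $\mathbb E[Z]=0$, and we keep the notation of Section 3. Inequality (3.2) holds for any continuous $g$. Identity (3.4) and the bounds by (3.5) hold for any bounded weight $H=h(X)\ge0$.

So far we have discarded the indices $i\in S$. The next lemma makes use of them.

**LEMMA 1.** *Let $H=h(X)\ge0$ be bounded, let $H_i'=h(X^{\{i\}})$, and put*

$$b(t)=\sum_{i=1}^n\mathbb E\big[(H\wedge H_i')(B_i)_+^2\big].$$

*Then $b(t)\le a(t)$ and $(1-t)a(t)+t\,b(t)\le\Lambda$.*

PROOF. The first inequality is clear. For the second, it suffices to show that

$$\mathbb E\big[(H\wedge H_i')(B_i)_+^2\big]\le\mathbb E\big[Hv_i(X^{S\cup\{i\}})\big]. \tag{4.1}$$

Indeed, $t$ times the right-hand side equals $\mathbb E[Hv_i(X^S)\mathbb 1_{i\in S}]$. Adding (3.4) and summing over $i$ then gives $(1-t)a(t)+t\,b(t)\le\mathbb E[Hv(X^S)]\le\Lambda$.

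To prove (4.1), condition on all variables other than $X_i$ and $X_i'$. Then

$$H=\eta(X_i),\qquad H_i'=\eta(X_i'),\qquad B_i=\beta(X_i)-\beta(X_i')$$

for some bounded functions $\eta\ge0$ and $\beta$, and we may take $\beta(X_i)$ to be centered. The variable $v_i(X^{S\cup\{i\}})$ depends only on $X_i'$ and has mean $\mathbb E[\beta(X_i)^2]$. By symmetry, the claim becomes

$$\tfrac12\mathbb E\big[(\eta(X_i)\wedge\eta(X_i'))(\beta(X_i)-\beta(X_i'))^2\big]\le\mathbb E[\eta(X_i)]\,\mathbb E[\beta(X_i)^2].$$

If $\eta$ is an indicator function, the left-hand side equals

$$\mathbb E[\eta(X_i)]\,\mathbb E[(\eta\beta^2)(X_i)]-\big(\mathbb E[(\eta\beta)(X_i)]\big)^2,$$

and the claim follows. For general $\eta$, apply this to $\mathbb 1_{\eta>s}$ and integrate over $s>0$. □

PROOF OF THEOREM 2. Take $g$ and $H$ as in Section 3. It suffices to bound the right-hand side of (3.2) by $5\Lambda/4$.

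Suppose first that $2\le q\le3$, and let $W=\sum_{i\notin S}v_i(X^S)\le v(X^S)$. The conditional law of $X^S$ given $S$ is that of $X$, so $X^S$ and $S$ are independent. Hence $\mathbb E[W\mid X^S]=(1-t)v(X^S)$ and

$$\mathbb E[W^{q/2}]\le\mathbb E\big[Wv(X^S)^{q/2-1}\big]=(1-t)\,\mathbb E[(V^+)^{q/2}].$$

By (3.4) and Hölder's inequality, $(1-t)a(t)=\mathbb E[HW]\le(1-t)^{2/q}\Lambda$. By (3.3), the right-hand side of (3.2) is thus at most

$$\Lambda\int_0^1(1-t)^{1/q-1/2}\,dt=\frac{2q}{q+2}\Lambda\le\frac65\Lambda.$$

Suppose now that $q\ge3$, so that $g'$ is convex and nondecreasing. On $\{Z>Z_i'\}$ we have $H_i'\le H$, and the trapezoid bound gives

$$A_i\le\frac{H+H_i'}2\,(Z-Z_i')\le\sqrt{H\cdot\frac{H+3(H\wedge H_i')}4}\;(Z-Z_i').$$

Off this event, $(A_i)_+=0$. By the Cauchy–Schwarz inequality, the integrand in (3.2) is at most $\sqrt{\Lambda(a+3b)/4}$. By Lemma 1,

$$\frac{a+3b}4\le(1-t)a+tb\le\Lambda\qquad\text{if } t\le\tfrac34,$$

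while

$$(1-t)(a+3b)\le(1-t)a+tb\le\Lambda\qquad\text{if } t\ge\tfrac34.$$

The integral is therefore at most

$$\Lambda\Big(\frac34+\int_{3/4}^1\frac{dt}{2\sqrt{1-t}}\Big)=\frac54\Lambda.\qquad\square$$

PROOF OF THEOREM 3. Truncating $F$ preserves the hypothesis. We may then replace $M$ by $M\wedge2\sup|F|$, so that $M$ is bounded. This time take

$$g(z)=-z_-^{q-1},\qquad H=(q-1)(Z_-+M)^{q-2}.$$

Since $g$ is nondecreasing and concave,

$$(A_i)_+\le(q-1)(Z_i')_-^{q-2}(Z-Z_i')_+.$$

The factor $(q-1)(Z_i')_-^{q-2}$ is at most $H$ because $(Z_i')_-\le Z_-+M$. It is at most $H_i'$ because $M\ge0$. Thus $(A_i)_+\le(H\wedge H_i')(Z-Z_i')_+$, and the integrand in (3.2) is at most $\sqrt{\Lambda\,b(t)}$. Lemma 1 gives $b(t)\le\Lambda$. Writing $m=\|Z_-\|_q$ and using Minkowski's inequality, we obtain

$$m^q=\mathbb E[g(Z)Z]\le\Lambda\le(q-1)(m+\|M\|_q)^{q-2}\|V^+\|_{q/2}.$$

If $m\le\sqrt C\,q\|M\|_q$, we are done. Otherwise,

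$$m^2\le(q-1)\Big(1+\frac1{\sqrt C\,q}\Big)^{q-2}\|V^+\|_{q/2}\le e^{1/\sqrt C}\,q\,\|V^+\|_{q/2},$$

and $e^{1/\sqrt C}<2.02<C$. □

PROOF OF COROLLARY 1. Exchanging $X_i$ and $X_i'$ in $Z_i\le Z$ shows that $Z_i\le Z_i'$ almost surely. Hence $(Z-Z_i')_+\le Z-Z_i$ and $V^+\le V$. Now apply Theorem 2, and apply Theorem 3 with $\max_i(Z-Z_i)$ in the role of $M$.

It remains to compare the constants. Since $(1-1/q)^{q-1}\ge e^{-1}$,

$$\Big(1-\frac1q\Big)^{q/2}\ge e^{-1/2}\Big(1+\frac1{q-1}\Big)^{-1/2}\ge\frac35\Big(1-\frac1{2(q-1)}\Big).$$

Consequently,

$$\frac1{2\kappa_q}\le\frac25+\frac3{10(q-1)}\le\frac{2q}{5(q-1)},$$

that is, $\frac54(q-1)\le\kappa_q q$. □

## REFERENCES

[1] ADAMCZAK, R., POLACZYK, B. and STRZELECKI, M. (2022). Modified log-Sobolev inequalities, Beckner inequalities and moment estimates. *J. Funct. Anal.* **282**. arXiv:2007.10209.

[2] BOBKOV, S. G., GÖTZE, F. and HOUDRÉ, C. (2001). On Gaussian and Bernoulli covariance representations. *Bernoulli* **7** 439–451.

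[3] BOUCHERON, S., BOUSQUET, O., LUGOSI, G. and MASSART, P. (2005). Moment inequalities for functions of independent random variables. *Ann. Probab.* **33** 514–560.

[4] BOUCHERON, S., LUGOSI, G. and MASSART, P. (2013). *Concentration Inequalities: A Nonasymptotic Theory of Independence*. Oxford Univ. Press.

[5] CHATTERJEE, S. (2005). Concentration inequalities with exchangeable pairs. Ph.D. thesis, Stanford Univ. arXiv:math/0507526.

[6] CHATTERJEE, S. (2008). A new method of normal approximation. *Ann. Probab.* **36** 1584–1610.

[7] EFRON, B. and STEIN, C. (1981). The jackknife estimate of variance. *Ann. Statist.* **9** 586–596.

[8] GAO, L., JUNGE, M., XU, Z. and ZHANG, H. (2026). Noncommutative $L_p$-Poincaré inequalities. arXiv:2610.25277.

[9] HOUDRÉ, C. and PRIVAULT, N. (2002). Concentration and deviation inequalities in infinite dimensions via covariance representations. *Bernoulli* **8** 697–720.

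[10] HUANG, D. and TROPP, J. A. (2021). Nonlinear matrix concentration via semigroup methods. *Electron. J. Probab.* **26**. arXiv:2006.16562.

[11] LATAŁA, R. and OLESZKIEWICZ, K. (2000). Between Sobolev and Poincaré. *Lecture Notes in Math.* **1745** 147–168.

[12] MAILLARD, G. and SAUMARD, A. (2026). Concentration of the bootstrap empirical process, with applications to statistical inference. arXiv:2603.29415.

[13] PAULIN, D., MACKEY, L. and TROPP, J. A. (2016). Efron–Stein inequalities for random matrices. *Ann. Probab.* **44** 3431–3473. arXiv:1408.3470.

[14] STEELE, J. M. (1986). An Efron–Stein inequality for nonsymmetric statistics. *Ann. Statist.* **14** 753–758.
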